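\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\spz}{\operatorname{sp}}

\begin{document}

\title[Noncommutativity of Chow cohomology]{Noncommutativity of Chow cohomology rings for Noetherian schemes}
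\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Chow cohomology ring of a Noetherian scheme need not be commutative. Our main example is a normal affine fourfold over a regular local ring of any characteristic, on which two classes of degree one have a commutator of infinite order. We also construct examples over every one-dimensional Noetherian local domain which is not Japanese. It follows that a one-dimensional Noetherian local domain containing $\QQ$ is excellent if and only if bivariant classes over it commute.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Chow cohomology ring $A^*(X)$ was introduced by Fulton--MacPherson \cite{FM}, \cite[Chapter 17]{Ful} to play the role of the intersection ring when $X$ is singular. Its elements are compatible systems of operators on the Chow groups of all schemes over $X$, and its product is composition. The definition makes this product associative, but it gives no reason for it to be commutative.

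Commutativity is known in several cases. Chern classes are central \cite[Proposition 17.3.2]{Ful}. For a smooth variety, $A^*(X)$ is the usual Chow ring \cite[Corollary 17.4]{Ful}, and Fulton deduced commutativity over a field from resolution of singularities \cite[Example 17.4.4]{Ful}. With rational coefficients one can use de Jong's alterations instead; see \cite[Appendix C]{BS}, which also treats stacks. Over an excellent regular base, Haution \cite{Hau} proved commutativity in small degrees from Lipman's resolution of surfaces.

Bivariant intersection theory itself requires neither resolution nor excellence. It works over any regular base \cite[Section 20.1]{Ful}, and more generally over any universally catenary base with a dimension function \cite{Stacks}. In this generality commutativity has been an open question. It is recorded in the Stacks Project directly after the definition of $A^*(X)$ \cite[Tag 0B7E]{Stacks}.

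In this article we answer the question in the negative, even with rational coefficients and in characteristic zero. We then show that over a one-dimensional local domain, commutativity forces finiteness of integral closures.

\subsection*{Chow cohomology over a Noetherian base}
We follow the conventions of \cite{Stacks}. Let $S$ be a universally catenary Noetherian scheme with a dimension function $\delta$. Our bases will be local, or open in a local scheme, and $\delta(s)$ will be the dimension of the closure of $s$ in that local scheme. For $W$ locally of finite type over $S$ and $w\in W$ lying over $s$, we put
$$
\delta(w)\ :=\ \delta(s)+\operatorname{trdeg}_{\kappa(s)}\kappa(w).
$$
All dimensions of cycles are measured by $\delta$. We denote by $Z_n(W)$ the group of locally finite $n$-cycles and by $A_n(W)$ its quotient by rational equivalence. For an $S$-scheme $Z$ we write $W_Z:=W\times_S Z$.

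Let $Z\to X$ be a morphism of schemes locally of finite type over $S$. A \emph{bivariant class} in $A^p(Z\to X)$ is a collection of homomorphisms
$$
A_n(W)\ \longrightarrow\ A_{n-p}(W\times_X Z),
$$
one for each $n$ and each $W\to X$ locally of finite type. They are required to commute with proper pushforwards, with flat pullbacks, and with the Gysin map $\alpha\mapsto D\cdot\alpha$ for the zero scheme $D\subset W$ of any section of a line bundle. They then commute with the refined Gysin maps of all regular immersions \cite[Theorem 17.1]{Ful}. The Chow cohomology ring is $A^*(X):=A^*(\mathrm{id}_X)$. Our examples remain valid if one tests only on separated schemes of finite type, because the commutators are already nonzero on the fundamental class.

\subsection*{Noncommutativity}
Our main result is the following.

\begin{Thm}\label{Main}
Let $k$ be a field. There are a three-dimensional regular local ring $R$ containing $k$, a normal integral affine $R$-scheme $X$ of finite type and of dimension four, and classes $c,d\in A^1(X)$ such that
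$$
dc\cap[X]\ =\ 0,
$$
while $cd\cap[X]$ has infinite order in $A_2(X)$. In particular, neither $A^*(X)$ nor $A^*(X)\otimes\QQ$ is commutative.
\end{Thm}

The ring $R$ is not new. It is Rotthaus's non-excellent regular local ring \cite{Rot}, in the form given by Heinzer--Rotthaus--Wiegand \cite{HRW}. It has a quotient which is a normal surface $S$ with two formal branches. These meet along a formal curve which is Zariski dense in $S$.

Our contribution is the construction of the two classes. For the first, we pull a cycle back to each branch, intersect with the common curve, and subtract. The two intersections agree over the generic point of the curve, so their difference is a cycle over the closed point of $S$. For the second, we intersect with a divisor on one branch only. The first operation kills $[S]$, but it does not kill the divisor produced by the second. The scheme $X$ is smooth over $S$, and is chosen so that the resulting cycle is not rationally equivalent to zero.

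\subsection*{Commutativity and excellence}
Over a one-dimensional base there is a second source of examples, with torsion commutators. Recall that a domain is \emph{Japanese} if its integral closure in every finite extension of its fraction field is a finite module. One-dimensional Noetherian local domains which are not Japanese exist in every characteristic, and in positive characteristic they include discrete valuation rings \cite{Aki}, \cite[Appendix]{Nag}.

\begin{Thm}\label{Curve}
Let $R$ be a one-dimensional Noetherian local domain which is not Japanese, and let $r\geq1$. There are an integral quasi-projective $R$-scheme $X$ and classes $c,d\in A^1(X)$ such that
$$
dc\ =\ 0\qquad\text{and}\qquad c^rd\cap[X]\ \neq\ 0.
$$
\end{Thm}

Since $dc=0$, the class $c^rd$ equals the $r$-fold commutator $[c,[c,\dots,[c,d]\dots]]$. So commutators in Chow cohomology need not even be central.

Combining Theorem \ref{Curve} with resolution of singularities, we obtain a characterization of excellence.

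\begin{Cor}\label{Exc}
For a one-dimensional Noetherian local domain $R$ containing $\QQ$, the following are equivalent.
\begin{enumerate}
\item $R$ is excellent.
\item For every separated $R$-scheme $X$ of finite type, all $c,d\in A^*(X)$ and all $\alpha\in A_*(X)$, we have $cd\cap\alpha=dc\cap\alpha$.
\end{enumerate}
\end{Cor}

\begin{Rmk}
All our examples are non-excellent. They do not decide integral commutativity for varieties over a field of positive characteristic, where it is a consequence of resolution of singularities. They do show that no proof of commutativity can use only the part of intersection theory which is valid over every regular base.
\end{Rmk}

\subsection*{Plan}
Section \ref{SecMain} constructs bivariant classes from branches of a local scheme and proves Theorem \ref{Main}. The main step is the construction of the difference class \eqref{gamma}. Section \ref{SecCurve} treats one-dimensional bases and proves Theorem \ref{Curve} and Corollary \ref{Exc}.

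\section{Noncommutativity of Chow cohomology}\label{SecMain}

\subsection{Construction of bivariant classes}
We cite basic facts about cycles from \cite[Chapters 1 and 2]{Ful}. They are proved over the bases considered here in \cite{Stacks}. The following three will be used repeatedly.

\begin{itemize}
\item[(F1)] Let $Y$ be a scheme of pure dimension $n$, possibly non-reduced, and let $D$ be an effective Cartier divisor on $Y$. Then $D\cdot[Y]=[D]$ as cycles, where the left-hand side is computed component by component \cite[Lemma 1.7.2]{Ful}.
\item[(F2)] Let $D,D'\subset W$ be zero schemes of sections of line bundles. Then $D\cdot(D'\cdot\alpha)=D'\cdot(D\cdot\alpha)$ in $A_*(D\cap D')$ \cite[Corollary 2.4.2]{Ful}.
\item[(F3)] Let $\pi:S'\to S$ be a flat morphism of bases, not necessarily of finite type. Suppose that $\delta(s')=\delta(\pi(s'))$ for each generic point $s'$ of each fiber. Then $[V]\mapsto[V_{S'}]$ defines $\pi^*:Z_n(W)\to Z_n(W_{S'})$. It satisfies $\pi^*[\cF]_n=[\pi^*\cF]_n$ for every coherent sheaf $\cF$ with support of dimension at most $n$ \cite[Section ``Change of base scheme'']{Stacks}.
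\end{itemize}
Proper pushforward and flat pullback of cycles can be computed on coherent sheaves. Hence the map $\pi^*$ in (F3) commutes with both of them at the level of cycles.

\subsection*{Operations on cycles}
We will define our classes on cycles and then apply the following criterion, which is a variant of \cite[Theorem 17.1]{Ful}.

\begin{Lemma}\label{Crit}
Let $Z\subset S$ be a closed subscheme. Suppose that we are given homomorphisms $\theta:Z_n(W)\to Z_{n-1}(W_Z)$, for all $n$ and all $W$ locally of finite type over $S$, which commute with proper pushforward and flat pullback of cycles. Suppose also that
\begin{align}\label{Gys}
\theta[D]\ =\ D\cdot\theta[V]\quad\text{in }A_*(D_Z)
\end{align}
whenever $D$ is an effective Cartier divisor on an integral scheme $V$. Then $\theta$ respects rational equivalence and defines a class in $A^1(Z\to S)$.
\end{Lemma}

\begin{proof}
Let $s$ be a nonzero rational section of a line bundle $L$ on an integral scheme $V$. Let $f:V'\to V$ be the blow-up of the ideal of denominators of $s$. The divisor of $f^*s$ is a difference $D_1-D_2$ of effective Cartier divisors, and $\dv(s)=f_*([D_1]-[D_2])$ as cycles. By \eqref{Gys} and the projection formula,
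\begin{align}\label{c1}
\theta(\dv(s))\ =\ f_*\big(c_1(f^*L)\cap\theta[V']\big)\ =\ c_1(L)\cap\theta[V]\quad\text{in }A_*(V_Z).
\end{align}
Taking $L=\cO_V$ shows that $\theta$ respects rational equivalence.

Now let $D\subset W$ be the zero scheme of a section of a line bundle, and let $V\subset W$ be an integral closed subscheme. The identity $\theta(D\cdot[V])=D\cdot\theta[V]$ follows from \eqref{Gys} if $V\not\subset D$, and from \eqref{c1} if $V\subset D$.

Both conclusions extend to a locally finite family of subschemes $V_j\subset W$. Indeed, $\coprod V_j\to W$ is proper, and $\theta$ is computed componentwise on $\coprod V_j$ because it commutes with restriction to open subsets.
\end{proof}

\subsection*{Specialization along a branch}
Let $S$ be the spectrum of a universally catenary Noetherian local domain, with closed point $o$. By a \emph{branch} of $S$ we mean a local morphism $\Sigma\to S$ such that
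\begin{itemize}
\item $\Sigma$ is a regular local scheme with the same dimension and the same residue field as $S$, and
\item the punctured spectrum $\Sigma^\circ$ is flat over $S$.
\end{itemize}
We denote the closed point of $\Sigma$ by $o$ as well. If $s'\in\Sigma^\circ$ is a generic point of the fiber over $s$, then $\dim\cO_{\Sigma,s'}=\dim\cO_{S,s}$ by flatness. Hence $\delta(s')=\delta(s)$, and (F3) applies to $\Sigma^\circ\to S$. For $\alpha\in Z_n(W)$ we define
$$
\alpha_\Sigma\ \in\ Z_n(W_\Sigma)
$$
to be the closure of the pullback of $\alpha$ to $W_{\Sigma^\circ}$. The map $\alpha\mapsto\alpha_\Sigma$ commutes with proper pushforward and flat pullback. In each case the two cycles to be compared agree over $\Sigma^\circ$ by (F3), and neither has a component over $o$.

Let $h$ be a nonzero function on $\Sigma$ vanishing at $o$. For an integral closed subscheme $Y\subset W_\Sigma$ we set
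$$
h\cdot[Y]\ :=\ \begin{cases}\dv(h|_Y)&\text{if }h|_Y\neq0,\\ 0&\text{if }h|_Y=0,\end{cases}
$$
and we extend linearly. This operation on cycles represents the Gysin map of $\{h=0\}$. It commutes with flat pullback by (F1). It also commutes with proper pushforward. For a generically finite proper surjection $Y\to Y'$ this is \cite[Proposition 1.4]{Ful}. If $\dim Y'<\dim Y$ and $h|_Y\ne0$, then every component of $\dv(h|_Y)$ maps into a proper closed subset of $Y'$, so it has zero pushforward.

\begin{Lemma}\label{Branch}
Let $H:=\{h=0\}\subset\Sigma$. For an effective Cartier divisor $D$ on an integral $S$-scheme $V$ of dimension $n$, we have
$$
h\cdot[D]_\Sigma\ =\ D\cdot\big(h\cdot[V]_\Sigma\big)\quad\text{in }A_{n-2}(D_H).
$$
\end{Lemma}

\begin{proof}
By flatness, $D$ pulls back to an effective Cartier divisor on $V_{\Sigma^\circ}$. So $D_\Sigma$ contains no component of $[V]_\Sigma$, and $D\cdot[V]_\Sigma$ is a well-defined cycle. By (F1) and (F3) this cycle agrees with $[D]_\Sigma$ over $\Sigma^\circ$. Hence
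$$
D\cdot[V]_\Sigma\ =\ [D]_\Sigma+\nu,
$$
where $\nu$ is supported over $o$. Since $h$ vanishes at $o$, we have $h\cdot\nu=0$. The claim now follows from (F2).
\end{proof}

Suppose that $H\to S$ is a closed immersion. Then Lemmas \ref{Crit} and \ref{Branch} give a bivariant class
\begin{align}\label{sp}
\spz_{\Sigma,h}\ \in\ A^1(H\to S),\qquad \spz_{\Sigma,h}(\alpha)\ :=\ h\cdot\alpha_\Sigma.
\end{align}
When $\Sigma=S$ is the spectrum of a discrete valuation ring and $h$ is a uniformizer, this is the usual specialization \cite[Section 20.3]{Ful}.

\subsection*{Difference of two branches}
We next consider the opposite situation, in which $H$ is dense in $S$. A single branch then gives no cycle on $W$, but a pair of branches does.

Assume that $\dim S=2$, and let $K$ be the function field of $S$. Let $\Sigma_1,\Sigma_2$ be branches of $S$, and let $g_i$ be a function on $\Sigma_i$. We assume the following.
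\begin{itemize}
\item[($*$)] The subschemes $\{g_i=0\}\subset\Sigma_i$ are identified, as $S$-schemes, with the spectrum $C$ of one discrete valuation ring. The generic point $\eta$ of $C$ maps to the generic point of $S$.
\end{itemize}
For $\alpha\in Z_n(W)$ we define
\begin{align}\label{gamma}
\gamma(\alpha)\ :=\ g_1\cdot\alpha_{\Sigma_1}-g_2\cdot\alpha_{\Sigma_2}\ \in\ Z_{n-1}(W_C).
\end{align}
Here dimensions on $W_C$ are measured over $C$, so that $\delta(\eta)=1$ and $\delta(o)=0$.

\begin{Lemma}\label{Diff}
The cycle $\gamma(\alpha)$ is supported on the closed fiber $W_o$, and $\gamma$ defines a class in $A^1(o\to S)$.
\end{Lemma}

\begin{proof}
Let $V\subset W$ be an integral closed subscheme. The local ring $\cO_{\Sigma_i,\eta}$ is a discrete valuation ring with uniformizer $g_i$, and by ($*$) it is a $K$-algebra. Therefore
$$
V\times_S\Spec\cO_{\Sigma_i,\eta}\ =\ V_K\times_K\Spec\cO_{\Sigma_i,\eta}
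$$
is flat over $\cO_{\Sigma_i,\eta}$, so $g_i$ is a non-zero-divisor on it. By (F1), the restriction of $g_i\cdot[V]_{\Sigma_i}$ to the fiber over $\eta$ is the fundamental cycle of $V_K\times_K\eta$. This cycle does not depend on $i$. Hence $\gamma[V]$ is supported on $W_o$.

We have seen that each term of \eqref{gamma} commutes with proper pushforward and flat pullback. It remains to check \eqref{Gys}. Let $D$ be an effective Cartier divisor on an integral scheme $V$ of dimension $n$. Applying Lemma \ref{Branch} to both branches and subtracting, we obtain
$$
\gamma[D]\ =\ D\cdot\gamma[V]\quad\text{in }A_{n-2}(D_C).
$$
Both sides are defined in $A_{n-2}(D_o)$, so it suffices to show that
\begin{align}\label{inj}
A_{n-2}(D_o)\ \longrightarrow\ A_{n-2}(D_C)
\end{align}
is injective. The generic point of $S$ has $\delta=2$, so the $K$-scheme $D_K$ is empty or has Krull dimension $n-3$. As $\delta(\eta)=1$, every point of $D_C$ over $\eta$ has $\delta\leq n-2$. Consequently, every integral closed subscheme of $D_C$ of dimension $n-1$ is contained in $D_o$. Rational equivalences of $(n-2)$-cycles are carried by such subschemes, so \eqref{inj} is injective. We conclude by Lemma \ref{Crit}.
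\end{proof}

\subsection{A normal surface with two branches}
We recall the ring of Rotthaus. The proof of the next lemma is the flatness argument of Heinzer--Rotthaus--Wiegand \cite{HRW}, which we include for completeness.

Choose $\sigma,\tau\in xk[[x]]$ algebraically independent over $k(x)$, and put
$$
Q\ :=\ k[[x]][y,z]_{(x,y,z)},\qquad y':=y-\sigma,\qquad z':=z-\tau,\qquad F:=y'z'.
$$
Then $Q$ is a regular local ring with regular parameters $x,y',z'$. Consider its subrings
$$
P\ :=\ k[x,y,z,F],\qquad R\ :=\ \Frac(P)\cap Q.
$$

\begin{Lemma}\label{Ring}
The ring $R$ is regular local of dimension three, with maximal ideal $(x,y,z)$. The map $R\to Q$ is faithfully flat, and
$$
R/xR\ =\ Q/xQ,\qquad (y',z')Q\cap R\ =\ FR.
$$
\end{Lemma}

\begin{proof}
An element of $R$ which is invertible in $Q$ is invertible in $R$. So $R$ is local and $R\to Q$ is a local map. Clearly $xQ\cap R=xR$, and $R$ contains $k[y,z]_{(y,z)}$. Hence $R/xR=Q/xQ=k[y,z]_{(y,z)}$, and the maximal ideal of $R$ is $(x,y,z)$.

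The ring $k[x,\sigma,\tau][y,z]$ is a polynomial ring in $x,y,z,y',z'$. It is flat over $P$, because $k[y',z']$ is torsion-free over the principal ideal domain $k[y'z']$. The ring $k((x))[y,z]$ is flat over $k[x,\sigma,\tau][y,z]$, and $Q[1/x]$ is a localization of it. Thus $Q[1/x]$ is flat over $P$.

Let $\fQ\subset Q$ be a prime not containing $x$, and put $\fq:=\fQ\cap R$ and $\fp:=\fQ\cap P$. Since $P_\fp\to Q_\fQ$ is faithfully flat, we have $\Frac(P)\cap Q_\fQ=P_\fp$. It follows that
\begin{align}\label{loc}
R_\fq\ =\ P_\fp.
\end{align}
Therefore $Q[1/x]$ is flat over $R$. The $R$-module $Q[1/x]/Q$ is an increasing union of iterated extensions of $Q/xQ=R/xR$, so it has flat dimension at most one. For any $R$-module $N$ we obtain
$$
\Tor_1^R(Q,N)\ \cong\ \Tor_2^R(Q[1/x]/Q,\,N)\ =\ 0.
$$
So $R\to Q$ is faithfully flat. By descent, $R$ is Noetherian and regular. It has dimension three because its maximal ideal generates that of $Q$.

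Now take $\fQ=(y',z')Q$. Then $\fp$ is the kernel of the map $P\to k[[x]]$ sending $y,z,F$ to $\sigma,\tau,0$. By algebraic independence, $\fp=FP$. So $R_\fq$ is a discrete valuation ring with uniformizer $F$, by \eqref{loc}. By faithful flatness, any minimal prime of $FR$ is the contraction of $y'Q$ or $z'Q$. It is thus contained in $\fq$, and hence equal to $\fq$. As $R$ is factorial, we conclude that $\fq=FR$.
\end{proof}

\subsection*{The surface and its branches}
We put $S:=\Spec R/FR$ and
$$
\Sigma_1:=\Spec Q/(y'),\qquad \Sigma_2:=\Spec Q/(z'),\qquad C:=\Spec Q/(y',z').
$$
By Lemma \ref{Ring}, $S$ is integral of dimension two, and $\Sigma_1\cup\Sigma_2=\Spec Q/FQ$ is faithfully flat over $S$. The same lemma shows that the generic point $\eta$ of $C=\Spec k[[x]]$ maps to the generic point of $S$.

Each $\Sigma_i\to S$ is a branch. Indeed, it is flat on $\Sigma_i\smallsetminus C$, which is open in $\Spec Q/FQ$. It is also flat at $\eta$, because the local ring of $S$ at the image of $\eta$ is a field. Condition ($*$) holds with $g_1:=z'$ and $g_2:=y'$.

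A point of codimension one in $S$ is the image of a point of $(\Sigma_1\cup\Sigma_2)\smallsetminus C$, so it is a regular point by flat descent. Since $S$ is a hypersurface in a regular scheme, it is normal by Serre's criterion.

The closed subscheme $\{x=0\}\subset S$ is $\Spec k[y,z]_{(y,z)}/(yz)$. Consider its component
$$
H\ :=\ \{x=y=0\}\ =\ \Spec k[z]_{(z)}\ \subset\ S.
$$
The divisor $\{x=0\}\subset\Sigma_1$ maps isomorphically onto $H$. So \eqref{sp} and Lemma \ref{Diff} provide two classes
$$
\spz:=\spz_{\Sigma_1,x}\ \in\ A^1(H\to S),\qquad \gamma\ \in\ A^1(o\to S).
$$

\begin{Lemma}\label{Values}
We have $\gamma[S]=0$, $\spz[S]=[H]$ and $\gamma[H]=[o]$.
\end{Lemma}

\begin{proof}
Since $[S]_{\Sigma_i}=[\Sigma_i]$, we have $\gamma[S]=[C]-[C]=0$ and $\spz[S]=x\cdot[\Sigma_1]=[H]$.

On $\Sigma_1$ the function $y=\sigma$ is divisible by $x$, so $H\times_S\Sigma_1=H$. On $\Sigma_2$ the functions $x,y$ generate the maximal ideal, so $H\times_S\Sigma_2=o$. Thus $[H]_{\Sigma_1}=[H]$ and $[H]_{\Sigma_2}=0$. Finally, $g_1=z-\tau$ restricts to the uniformizer $z$ on $H$. This gives $\gamma[H]=[o]$.
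\end{proof}

In particular $\gamma$ and $\spz$ do not commute as classes with supports: their two products send $[S]$ to $[o]$ and to $0$ in $A_0(o)=\ZZ$.

\subsection{Proof of noncommutativity (Theorem \ref{Main})}
The class $[o]$ vanishes in $A_0(S)$, so we cannot simply forget the supports. We pass instead to a smooth $S$-scheme whose closed fiber is disconnected. Let
$$
X\ :=\ \big\{\,u(u-1)=xs+(y+z)t\,\big\}\ \subset\ \A^3_S,
$$
where $u,s,t$ are the coordinates on $\A^3_S$, and let $q:X\to S$ be the projection.

The only common zero of $x$ and $y+z$ on $S$ is $o$. Over $S^\circ:=S\smallsetminus\{o\}$ we can therefore locally solve the equation for $s$ or for $t$. So $X^\circ:=q^{-1}(S^\circ)$ is a Zariski locally trivial $\A^2$-bundle over $S^\circ$. The closed fiber is a disjoint union of two affine planes over $k$,
$$
X_o\ =\ \Pi_0\sqcup\Pi_1,\qquad \Pi_j:=X_o\cap\{u=j\}.
$$
The derivative $2u-1$ is a unit along $X_o$. Hence $q$ is smooth of relative dimension two, with irreducible generic fiber. It follows that $X$ is a normal integral affine scheme of dimension four.

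\begin{Lemma}\label{Plane}
The class $[\Pi_0]$ has infinite order in $A_2(X)$.
\end{Lemma}

\begin{proof}
Let $G_*$ denote the $K$-theory of coherent sheaves. The localization sequence
$$
G_1(X^\circ)\ \xrightarrow{\ \partial\ }\ G_0(X_o)\ \longrightarrow\ G_0(X)
$$
is compatible, under $q^*$, with the one for $o\in S$. By homotopy invariance, $q^*:G_1(S^\circ)\to G_1(X^\circ)$ is an isomorphism \cite[Section 7, Propositions 3.2 and 4.1]{Qui}. So the image of $\partial$ is contained in $q^*G_0(o)$, which is generated by $[\cO_{\Pi_0}]+[\cO_{\Pi_1}]$. The group $G_0(X_o)$ is free on $[\cO_{\Pi_0}]$ and $[\cO_{\Pi_1}]$. Therefore $[\cO_{\Pi_0}]$ has infinite order in $G_0(X)$.

Let $\mathrm{Fil}_n\subset G_0(X)$ be the subgroup generated by sheaves whose support has dimension at most $n$. Note that $\mathrm{Fil}_{-1}=0$. The rule $[V]\mapsto[\cO_V]$ defines surjections
$$
A_n(X)\ \longrightarrow\ \mathrm{Fil}_n/\mathrm{Fil}_{n-1}.
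$$
Indeed, $X$ is affine, and $[\cO_V/a\cO_V]=0$ in $G_0(X)$ for a nonzero regular function $a$ on an integral closed subscheme $V$; compare \cite[Example 15.1.5]{Ful}.

Let $n\leq1$. Then $A_n(X_o)=0$, and $A_n(X^\circ)$ is a quotient of $A_{n-2}(S^\circ)=0$ by \cite[Proposition 1.9]{Ful}. So $A_n(X)=0$ by excision, and consequently $\mathrm{Fil}_1=0$. We thus have a homomorphism $A_2(X)\to G_0(X)$ which sends $[\Pi_0]$ to an element of infinite order.
\end{proof}

\subsection*{Proof of Theorem \ref{Main}}
Let $W\to X$ be locally of finite type and let $\alpha\in A_n(W)$. We define $d\cap\alpha$ to be the pushforward of $\spz(\alpha)$ along $W_H\hookrightarrow W$. To define $c\cap\alpha$, we restrict $\gamma(\alpha)\in A_{n-1}(W_o)$ to the open and closed subscheme $W\times_X\Pi_0$ of $W_o$, and push the result forward to $W$. Both operations are compositions of bivariant classes with open restrictions and closed pushforwards, so $c,d\in A^1(X)$.

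By Lemma \ref{Values} and compatibility with the flat pullback $q^*$, we have
$$
\gamma[X]\ =\ 0,\qquad d\cap[X]\ =\ q^*[H],\qquad \gamma(q^*[H])\ =\ q^*[o]\ =\ [\Pi_0]+[\Pi_1].
$$
The first equality gives $dc\cap[X]=0$, and the other two give $cd\cap[X]=[\Pi_0]$. This class has infinite order by Lemma \ref{Plane}. \qed

\section{Commutativity and excellence in dimension one}\label{SecCurve}

In this section we combine the specialization \eqref{sp} with an operation which keeps only the vertical components of a cycle.

\subsection{Vertical parts of cycles}
Let $R$ be a one-dimensional Noetherian local domain which is not Japanese. We first replace it with a more convenient algebra of finite type.

\subsection*{Set-up}
Choose a finite extension $K$ of $\Frac(R)$ in which the integral closure $\widetilde R$ is not finite over $R$. By the Krull--Akizuki theorem, $\widetilde R$ is a semilocal Dedekind domain, and its proper quotients have finite length over $R$. Let $J$ be its Jacobson radical. We can then choose a finite $R$-subalgebra $B\subset\widetilde R$ which has fraction field $K$ and surjects onto $\widetilde R/J^2$.

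The maximal ideals of $\widetilde R$ correspond bijectively to those of $B$. As there are only finitely many, there is a maximal ideal $\fn\subset B$ such that the discrete valuation ring $O:=\widetilde R_\fn$ is not finite over $A:=B_\fn$. The ring $A$ is of finite type over $R$. Indeed $A=B[1/b]$, where $b\notin\fn$ is any element lying in all the other maximal ideals.

By construction, $O$ is the normalization of $A$, we have $O\neq A$, and $A\to O/\fm_O^2$ is surjective. In particular $A$ and $O$ have the same residue field $\kappa$, and $A$ contains a uniformizer $t$ of $O$. Put $S:=\Spec A$, with closed point $o$. Then $\Sigma:=\Spec O$ is a branch of $S$, and \eqref{sp} gives a class
$$
\spz:=\spz_{\Sigma,t}\ \in\ A^1(o\to S).
$$
It sends $[S]$ to $[o]$, and it kills every cycle supported over $o$.

\begin{Lemma}\label{Div}
There is an integer $m\geq2$ with the following property. Let $V$ be an integral scheme, locally of finite type and dominant over $S$, and let $f$ be a nonzero rational function on $V$. Then every component of $V_o$ appears in $\dv(f)$ with a coefficient divisible by $m$.
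\end{Lemma}

\begin{proof}
Since $A\to O/\fm_O^2$ is surjective, so is the map of completions $\widehat A\to\widehat O$. Let $\fq$ be its kernel. The element $t$ is a non-zero-divisor in the one-dimensional ring $\widehat A$, so $\widehat A$ has no embedded primes.

We claim that $\fq$ is the only minimal prime of $\widehat A$. Let $\fq'$ be any minimal prime. By flatness, $\fq'\cap A=0$. The normalization $O'$ of $\widehat A/\fq'$ is a complete discrete valuation ring, and $K\cap O'$ is a valuation ring of $K$ dominating $A$. This valuation ring contains the normalization $O$, so it equals $O$. By continuity $\widehat A\to O'$ factors through $\widehat O$. Hence $\fq\subset\fq'$, which proves the claim.

Thus $\widehat A[1/t]=\widehat A_\fq$ is an Artinian local ring. Let $m$ be its length. If $m=1$, then $\fq=0$, so $A$ is regular and $A=O$. This is a contradiction, so $m\geq2$.

Let $v$ be the generic point of a component of $V_o$. Put $\Lambda:=\cO_{V,v}$, and let $\Lambda'$ be the local ring of $V\times_S\Spec\widehat A$ at the same point of the closed fiber. Then $\Lambda'$ is flat over the one-dimensional domain $\Lambda$, and $\Lambda'/t^j\Lambda'=\Lambda/t^j\Lambda$ for all $j$. We may assume that $f\in\Lambda$. It is then a non-zero-divisor in $\Lambda'$, and by \cite[Lemma A.2.7]{Ful} the coefficient in question is
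$$
\ell(\Lambda/f\Lambda)\ =\ \ell(\Lambda'/f\Lambda')\ =\ \sum_{\fp}\ \ell(\Lambda'_\fp)\cdot\ell\big(\Lambda'/(\fp+f\Lambda')\big).
$$
Here $\ell$ denotes length, and $\fp$ runs over the minimal primes of $\Lambda'$.

None of these primes contains $t$. Since $\Lambda[1/t]$ is flat over the field $K=A[1/t]$, base change shows that each $\Lambda'_\fp$ is flat over $\widehat A[1/t]=\widehat A_\fq$. Hence $\ell(\Lambda'_\fp)=m\cdot\ell(\Lambda'_\fp/\fq\Lambda'_\fp)$, and the sum is divisible by $m$.
\end{proof}

For a cycle $\alpha$ on an $S$-scheme $W$, let $\rho(\alpha)$ be the sum of those terms of $\alpha$ which are supported on $W_o$.

\begin{Lemma}\label{Vert}
The map $\rho$ induces homomorphisms
$$
\rho\ :\ A_n(W)\ \longrightarrow\ A_n(W_o)/mA_n(W_o)
$$
which commute with proper pushforwards, flat pullbacks and Gysin maps of divisors. For the inclusion $i:W_o\hookrightarrow W$, the composition $\rho\circ i_*$ is reduction modulo $m$.
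\end{Lemma}

\begin{proof}
An integral closed subscheme of $W$ either dominates $S$ or lies over $o$. Proper pushforward and flat pullback preserve each of these two types, so they commute with $\rho$ on cycles.

Let $s$ be a nonzero rational section of a line bundle on an integral closed subscheme $V\subset W$. If $V$ lies over $o$, then $\rho$ fixes both $[V]$ and $\dv(s)$. If $V$ dominates $S$, then $\rho[V]=0$, and $\rho(\dv(s))$ is divisible by $m$ by Lemma \ref{Div}. It follows that $\rho$ respects rational equivalence modulo $m$.

For any zero scheme $D$ of a section of a line bundle, $D\cdot[V]$ is represented by a cycle $\dv(s)$ of this form, supported on $D\cap V$. So the same two cases give the compatibility with Gysin maps. The last assertion is clear.
\end{proof}

\subsection{Proof of Theorem \ref{Curve}}
Let $X$ be the complement of the zero section in the total space of $\cO(m)$ over $\PP^r_S$. It is integral, smooth over $S$ and quasi-projective over $R$. Let $\lambda\in A^1(X)$ be the first Chern class of the pullback of $\cO(1)$. The pullback of $\cO(m)$ is trivial, so $m\lambda=0$. By \cite[Example 2.6.3]{Ful}, the closed fiber satisfies
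\begin{align}\label{lens}
A_1(X_o)\ \cong\ A_0(\PP^r_\kappa)\big/\big(c_1(\cO(m))\cap A_1(\PP^r_\kappa)\big)\ \cong\ \ZZ/m,
\end{align}
with generator $\lambda^r\cap[X_o]$.

For $W\to X$ locally of finite type and $\alpha\in A_n(W)$, we define
$$
c\cap\alpha\ :=\ i_*\big(\lambda\cap\rho(\alpha)\big),\qquad d\cap\alpha\ :=\ i_*\spz(\alpha).
$$
Although $\rho(\alpha)$ is only defined modulo $m$, the class $\lambda\cap\rho(\alpha)$ is well defined in $A_{n-1}(W_o)$ because $m\lambda=0$. By Lemma \ref{Vert} and \eqref{sp}, we have $c,d\in A^1(X)$.

The image of $c$ consists of classes supported over $o$, and these are killed by $\spz$. Hence $dc=0$. On the other hand, $d\cap[X]=i_*[X_o]$ by flat pullback from $S$, and $c\cap i_*\beta=i_*(\lambda\cap\beta)$ for all $\beta\in A_*(X_o)$. Therefore
$$
c^rd\cap[X]\ =\ i_*\big(\lambda^r\cap[X_o]\big).
$$
Applying $\rho$ to this class gives the generator of \eqref{lens}. As $m\geq2$, it is nonzero. \qed

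\subsection{Proof of Corollary \ref{Exc}}
Assume (2). By Theorem \ref{Curve}, the normalization of $R$ is finite. So $\widehat R$ embeds in a product of discrete valuation rings, and it is reduced. The generic formal fiber of $R$ is then a finite product of fields of characteristic zero, hence geometrically regular. The closed formal fiber is trivial, and a one-dimensional Noetherian domain is universally catenary. So $R$ is excellent \cite[7.8.3]{EGA}.

The converse is the standard argument by resolution of singularities; compare \cite[Example 17.4.4]{Ful}. Assume (1). We may take $\alpha=[V]$ with $V$ integral. By Chow's lemma and Hironaka's theorem \cite{Hir}, there is a proper birational morphism $Y\to V$ with $Y$ regular, integral and quasi-projective over $R$. It suffices to prove that $cd\cap[Y]=dc\cap[Y]$.

Let $Z\subset Y$ be an integral closed subscheme. Let $f:Z'\to Y$ be the composition of a projective resolution of $Z$ with the inclusion. Then $f$ factors as a closed immersion $Z'\hookrightarrow\PP^N_Y$ followed by the projection. This immersion is regular because both schemes are regular. Bivariant classes commute with flat pullbacks, refined Gysin maps and proper pushforwards, so $f_*f^!$ is a central element of $A^*(Y)$. It sends $[Y]$ to $[Z]$.

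By linearity, there are central elements $a,b\in A^*(Y)$ with $a\cap[Y]=c\cap[Y]$ and $b\cap[Y]=d\cap[Y]$. We obtain
$$
cd\cap[Y]\ =\ cb\cap[Y]\ =\ bc\cap[Y]\ =\ ba\cap[Y],
$$
and in the same way $dc\cap[Y]=ab\cap[Y]$. Since $ab=ba$, this proves (2). \qed

\begin{thebibliography}{HRW}

\bibitem[Aki]{Aki} Y. Akizuki, \emph{Einige Bemerkungen \"uber prim\"are Integrit\"atsbereiche mit Teilerkettensatz}, Proc. Phys.-Math. Soc. Japan \textbf{17} (1935), 327--336.

\bibitem[BS]{BS} Y. Bae and J. Schmitt, \emph{Chow rings of stacks of prestable curves I}, Forum Math. Sigma \textbf{10} (2022), arXiv:2012.09887.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, Seconde partie}, Publ. Math. IH\'ES \textbf{24} (1965).

\bibitem[FM]{FM} W. Fulton and R. MacPherson, \emph{Categorical framework for the study of singular spaces}, Mem. Amer. Math. Soc. \textbf{31} (1981), no. 243.

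\bibitem[Ful]{Ful} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[Hau]{Hau} O. Haution, \emph{Detection by regular schemes in degree two}, Algebr. Geom. \textbf{2} (2015), arXiv:1307.5628.

\bibitem[Hir]{Hir} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. \textbf{79} (1964), 109--326.

\bibitem[HRW]{HRW} W. Heinzer, C. Rotthaus and S. Wiegand, \emph{Integral domains inside Noetherian power series rings: constructions and examples}, Math. Surveys Monogr. \textbf{259}, Amer. Math. Soc., 2021.

\bibitem[Nag]{Nag} M. Nagata, \emph{Local rings}, Interscience, 1962.

\bibitem[Qui]{Qui} D. Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. \textbf{341}, Springer, 1973, 85--147.

\bibitem[Rot]{Rot} C. Rotthaus, \emph{Nicht ausgezeichnete, universell japanische Ringe}, Math. Z. \textbf{152} (1977), 107--125.

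\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, chapter ``Chow Homology and Chern Classes'', \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
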